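\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\td}{T^{\times d}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Law}{Law}

\title[Cartesian powers of Chacon-type transformations]{Invariant measures for Cartesian powers of Chacon-type transformations: optimal spacer bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
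Janvresse, Roy and de la Rue proved that the ergodic Radon measures for the Cartesian powers of the infinite Chacon transformation, which is built with $3h_n+1$ spacers above the last subcolumn, are products of diagonal measures. We extend this to all rank-one transformations with bounded cuts, at most one spacer between consecutive subcolumns, and enough last spacers. In Chacon's case $2h_n+1$ last spacers suffice, and $2h_n$ do not.

For arbitrary bounded inner spacers and sufficiently lacunary heights, we list all the ergodic Radon measures of every product of powers. Measures of a new kind appear in this list.

Finally, every Chacon transformation has Radon minimal self-joinings of order~2, whatever its last spacers, and we construct one which does not have Radon minimal self-joinings of order~3.
\end{abstract}

\maketitle

\section{Chacon-type transformations}

\subsection{Introduction}

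Chacon's probability preserving transformation has minimal self-joinings~\cite{DJRS}. Adams, Friedman and Silva~\cite{AFS} introduced a counterpart in infinite measure: a tower of height $h_n$ is cut in three, one spacer is added above the middle subcolumn, and $s_n=3h_n+1$ spacers are added above the last one. Janvresse, Roy and de la Rue \cite[Theorem~2.3]{JRR} proved that every ergodic boundedly finite measure for a Cartesian power of this transformation is a product of \emph{diagonal measures}. These comprise the graph measures of powers of the transformation, and ``weird'' measures with singular marginals.

Danilenko~\cite{Dan} gave another proof, for a model with $h_{n+1}=6h_n+1$. He described the weird measures as quasi-graph measures, introduced \emph{Radon minimal self-joinings}, established this property for an uncountable family of Chacon-like transformations, and discussed other ways of adding spacers. The nearly finite Chacon transformation of~\cite{JRR2}, whose inner spacers are unbounded, has no weird measures on a suitable conull set. For the much larger class of partially bounded transformations, Gaebler, Kastner, Silva, Xu and Zhou~\cite{GKSXZ} proved that the centralizer is trivial.

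We ask how far the classification of~\cite{JRR} extends. Theorem~\ref{thm:main} proves it for every construction with bounded cuts in which consecutive subcolumns are separated by at most one spacer, provided there are enough last spacers. For Chacon's pattern the condition is $s_n\ge 2h_n+1$, and no condition is needed for the Cartesian square. Both hypotheses on the spacers are optimal. The conclusion fails for the Cartesian cube when $s_n=2h_n$ (Theorem~\ref{thm:sharp}). It also fails when two inner spacers are allowed, however fast the heights grow (Example~\ref{ex:conformal}).

In Section~\ref{sec:general} we find what replaces products of diagonal measures. Theorem~\ref{thm:general} lists the ergodic Radon measures of $T^{k_1}\times\cdots\times T^{k_d}$, and more generally of any subgroup of $\ZZ^d$, for arbitrary bounded cuts and inner spacers, as soon as $h_{n+1}/h_n$ exceeds an explicit constant.

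One could still hope that no condition on $s_n$ is needed if the marginals are required to be absolutely continuous. Section~\ref{sec:joinings} shows that this is true for $d=2$ and false for $d=3$. Thus Radon minimal self-joinings of order~2 do not imply Radon minimal self-joinings of order~3 (Theorem~\ref{thm:three}). For probability preserving rank-one transformations, order~2 implies all orders (see \cite[Theorem~4.2]{GH}).

The idea that a spacer seen by only some of the coordinates forces an extra symmetry of the measure comes from~\cite{JRR}. We implement it by an exchange of digits, in the manner of the work on skew products of Aaronson, Nakada, Sarig and Solomyak~\cite{ANSS} and Sarig~\cite{Sarig}. The measures of Section~\ref{sec:general} combine the Maharam measures of those papers with the quasi-graph measures of~\cite{Dan}. We do not obtain a classification for $d\ge3$ below the spacer bound, nor for products of distinct powers when $h_{n+1}/h_n$ is small.

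\subsection{Construction}

Tower~0 is the interval $[0,1)$, of height $h_0=1$. At step $n$ we cut tower~$n$ into $r_n\ge2$ subcolumns, numbered $0,\dots,r_n-1$. We put $a_n(t)$ \emph{inner spacers} above subcolumn $t\le r_n-2$, put $s_n$ \emph{last spacers} above subcolumn $r_n-1$, and stack. Subcolumn $t$ then starts at level
\[
 c_n(t):=th_n+a_n(0)+\dots+a_n(t-1)
\]
of tower~$n+1$, and $h_{n+1}=c_n(r_n-1)+h_n+s_n$. This defines a transformation $T$ preserving Lebesgue measure $\mu$. \emph{Throughout the paper, $r_n\le R$ and $a_n(t)\le B$ for some integers $R,B$.} We call $T$ a \emph{Chacon transformation} if $r_n=3$, $a_n(0)=0$ and $a_n(1)=1$ for all $n$. In that case $c_n$ takes the values $0$, $h_n$, $2h_n+1$.

For $x$ in tower~$n$, let $j_n(x)$ be its level and let the \emph{digit} $t_n(x)$ be its subcolumn, so that $j_{n+1}(x)=j_n(x)+c_n(t_n(x))$. We discard the points whose digits are eventually $0$ or eventually $r_n-1$. On the remaining space $X$, $T$ is an aperiodic Borel bijection, and two points lie on the same orbit if and only if their digits eventually agree. Nothing is lost with respect to~\cite{JRR}: there the discarded points form a one-sided orbit, which is null for the marginals of any invariant measure.

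The maps $j_n,t_n,c_n$ act coordinatewise on $d$-tuples, and digits of points of $X^d$ belong to $A_n:=\{0,\dots,r_n-1\}^d$. For $v\in\ZZ^d$ put $T^v:=T^{v_1}\times\cdots\times T^{v_d}$. Let $\one_I$ be the indicator vector of $I\subset\{1,\dots,d\}$, let $\one:=(1,\dots,1)$ and $\Delta:=\ZZ\one$. The sign $\equiv$ denotes congruence modulo $\Delta$, and $\|v\|:=\max_iv_i-\min_iv_i$.

Let $\Omega_m\subset X^d$ be the $d$-th power of the base of tower~$m$. Digits identify it with $\prod_{n\ge m}A_n$ minus the discarded sequences. For a \emph{word} $\omega=(\omega_n)$, with $\omega_n\in A_n$ and $n$ in a finite interval of steps, put $c(\omega):=\sum_nc_n(\omega_n)$. If $x,x'\in\Omega_m$ begin with words $\omega,\omega'$ of the same length and agree afterwards, then
\begin{equation}\label{eq:orbit}
 x'=T^{c(\omega')-c(\omega)}x .
\end{equation}
Any two points of $\Omega_m$ on the same $\ZZ^d$-orbit are of this form.

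\section{Ergodic invariant measures for Cartesian powers}

\subsection{Products of diagonal measures}

\begin{definition}
A nonzero measure $\sigma$ on $X^d$ is \emph{Radon} if $\sigma(T^g\Omega_0)<\infty$ for every $g\in\ZZ^d$.
\end{definition}

Suppose that $\sigma$ is invariant under $\td=T^{\one}$ and that $s_n>0$ infinitely often. Then $\sigma$ is Radon if and only if it is finite on the $d$-th power of each tower, that is, boundedly finite in the sense of~\cite{JRR}.

\begin{definition}\label{def:diagonal}
A $\td$-invariant Radon measure is \emph{diagonal} if there are vectors $g_n\in\ZZ^d$ such that almost every $x$ satisfies $j_n(x)\equiv g_n$ for all large $n$.
\end{definition}

Remark~\ref{rem:compare} compares this definition with that of~\cite{JRR}.

\begin{theo}\label{thm:main}
Assume one of the following.
\begin{itemize}
\item[(a)] For all large $n$, the inner spacers $a_n(t)$ belong to $\{0,1\}$ and $s_n\ge c_n(r_n-1)$. The integer $d\ge1$ is arbitrary.
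\item[(b)] $T$ is a Chacon transformation with arbitrary last spacers, and $d\le2$.
\end{itemize}
Then every ergodic $\td$-invariant Radon measure $\sigma$ is a product $\bigotimes_{I\in\pi}\sigma^I$, where $\pi$ is a partition of $\{1,\dots,d\}$ and $\sigma^I$ is a diagonal measure on $X^I$. If $\sigma$ is totally dissipative, it is a diagonal measure carried by one orbit.
\end{theo}

For a Chacon transformation, condition (a) reads $s_n\ge2h_n+1$. This bound cannot be lowered by one spacer.

\begin{theo}\label{thm:sharp}
For the Chacon transformation with $s_n=2h_n$, there is an ergodic $T^{\times3}$-invariant Radon measure which is not a product of diagonal measures.
\end{theo}

\subsection{Technical lemmas}\label{sec:lemmas}

We work with an arbitrary subgroup $H$ of $\ZZ^d$, acting through the maps $T^v$. Cartesian powers correspond to $H=\Delta$.

Let $\Lambda\supset H$ be a subgroup of $\ZZ^d$ with real span $V$. Let $\ell$ be a linear form on $V$ vanishing on $H$, and put $\chi:=e^{\ell}$. A measure $\sigma$ is \emph{$(\Lambda,\chi)$-conformal} if $\sigma(T^vE)=\chi(v)\sigma(E)$ for all $v\in\Lambda$ and all Borel sets $E$.

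The \emph{stabilizer} $\St(\sigma)$ is the group of those $v$ for which the \emph{translate} $\sigma\circ T^v$ is proportional to $\sigma$. If $\sigma$ is $H$-invariant and $H\subset\Lambda\subset\St(\sigma)$, then $\sigma$ is $(\Lambda,\chi)$-conformal for a unique $\chi$. If moreover $\sigma$ is Radon and $H$-ergodic, then $\sigma\circ T^v\perp\sigma$ for $v\notin\St(\sigma)$, because two ergodic $\sigma$-finite invariant measures are proportional or mutually singular. Note also that the stabilizer of a product of diagonal measures over $\pi$ is generated by the $\one_I$, $I\in\pi$, since $j_n(T^vx)=j_n(x)+v$ for large $n$.

All our measures are built as follows. Split the steps $n\ge m$ into consecutive finite intervals. For the $k$-th interval, choose a set $W_k$ of words and a positive probability on it. Let $P$ be the product probability on $\Sigma:=\prod_kW_k$. We assume that $P$ gives no mass to discarded sequences, and we regard $\Sigma$ as a subset of $\Omega_m$. The elements of $W_1\times\dots\times W_k$ are called \emph{admissible} words, and $[\omega]$ denotes the cylinder of $\omega$.

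\begin{lemma}\label{lem:extension}
Assume that $P[\omega']=\chi(c(\omega')-c(\omega))\,P[\omega]$ whenever $\omega,\omega'$ are admissible, of equal length, and $c(\omega')-c(\omega)\in\Lambda$. Then $P$ extends to a unique $(\Lambda,\chi)$-conformal measure $\sigma$ carried by $\bigcup_{v\in\Lambda}T^v\Sigma$. For every $g\in\ZZ^d$,
\begin{equation}\label{eq:mass}
 \sigma(T^g\Omega_m)=\sup_k\sum_{\omega'}\chi\bigl(g+c(\omega')-c(\omega)\bigr)P[\omega].
\end{equation}
The sum is over all words $\omega'$ on the first $k$ intervals for which some admissible $\omega$ satisfies $g+c(\omega')-c(\omega)\in\Lambda$, one such $\omega$ being chosen for each $\omega'$.
\end{lemma}

\begin{proof}
By~\eqref{eq:orbit}, $P(T^vE)=\chi(v)P(E)$ whenever $v\in\Lambda$ and both $E$ and $T^vE$ lie in $\Sigma$. So the formula $\sigma(T^vE):=\chi(v)P(E)$, for $E\subset\Sigma$ and $v\in\Lambda$, is consistent and defines the extension.

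Let $U_k\subset\Omega_m$ consist of the words $\omega'$ of the $k$-th sum followed by elements of $W_{k+1},W_{k+2},\dots$ By~\eqref{eq:orbit}, $\sigma(T^gU_k)$ is the $k$-th sum, and the sets $T^gU_k$ increase to $T^g\Omega_m\cap\bigcup_{v\in\Lambda}T^v\Sigma$.
\end{proof}

As $\Omega_0$ is a finite union of translates of $\Omega_m$, the measure $\sigma$ is Radon when \eqref{eq:mass} is finite for all $g$.

\begin{definition}
A \emph{fibre} is a set $A_n\cap(\tau+V)$ with $\tau\in A_n$. Its \emph{face} is the set of its points $\tau'$ at which $\ell(\tau'-\tau)$ is maximal. A face $F\subset A_n$ is \emph{coherent} if $c_n(F)$ lies in one coset of $\Lambda$.
\end{definition}

If $\tau'-\tau\in V$, then $c_n(\tau')-c_n(\tau)$ is within a bounded distance of $h_n(\tau'-\tau)\in V\cap\ZZ^d$. Since $\Lambda$ has finite index in $V\cap\ZZ^d$, we can write
\begin{equation}\label{eq:split}
 c_n(\tau')-c_n(\tau)=v_n+\lambda_n,\qquad\lambda_n\in\Lambda,\qquad\ell(\lambda_n)=h_n\ell(\tau'-\tau)+O(1),
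\end{equation}
with $v_n$ in a finite set that does not depend on $n,\tau,\tau'$.

\begin{lemma}\label{lem:exchange}
Let $\sigma$ be Radon, $H$-ergodic and $(\Lambda,\chi)$-conformal, and let $v\notin\St(\sigma)$, if such a vector exists. For almost every $x$ and all large $n$:
\begin{itemize}
\item[(i)] $t_n(x)$ belongs to a face;
\item[(ii)] no $\tau'$ in that face satisfies $c_n(\tau')-c_n(t_n(x))\in v+\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
The translates of $\sigma$ satisfy the same assumptions, so it is enough to consider $x\in\Omega_0$. There are finitely many pairs $\tau,\tau'\in\{0,\dots,R-1\}^d$; fix one with $\tau'-\tau\in V$. When $\tau,\tau'\in A_n$, let $\phi_n$ replace the digit $\tau$ by $\tau'$ at step $n$. By \eqref{eq:orbit} and~\eqref{eq:split},
\begin{equation}\label{eq:swap}
 \sigma(T^{-v_n}\phi_nE)=\chi(\lambda_n)\,\sigma(E)\qquad\text{for }E\subset\Omega_0\cap\{t_n=\tau\}.
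\end{equation}
The left side is bounded independently of $n$, because $\sigma$ is Radon. If $\ell(\tau'-\tau)>0$, the numbers $\sigma(\Omega_0\cap\{t_n=\tau\})$ are therefore summable over these $n$. The Borel--Cantelli lemma gives (i).

Suppose now that $\ell(\tau'-\tau)=0$. Let $\mathcal N$ be the set of $n$ such that $\tau,\tau'\in A_n$ and $c_n(\tau')-c_n(\tau)\in v+\Lambda$. For $n\in\mathcal N$ we may take $v_n=v$, and then $\chi(\lambda_n)^{\pm1}\le C$ for some constant $C$. Let $E$ be the set of $x\in\Omega_0$ with $t_n(x)\in\{\tau,\tau'\}$ for infinitely many $n\in\mathcal N$. We must show that $\sigma(E)=0$.

On $\Omega_0$, the measures $\sigma$ and $\sigma':=\sigma\circ T^v+\sigma\circ T^{-v}$ are finite and mutually singular. Given $\varepsilon>0$, there is thus a set $U\subset\Omega_0$, depending only on the digits before some step $N$, with $\sigma(\Omega_0\setminus U)<\varepsilon$ and $\sigma'(U)<\varepsilon$. Let $\phi$ exchange $\tau$ and $\tau'$ at the first step $n\ge N$ of $\mathcal N$ where one of them occurs. This is an involution of $E\cap U$. Applying \eqref{eq:swap}, or the same formula with $\tau,\tau'$ exchanged, on each piece where $\phi$ acts at a given step, we get
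\[
 \sigma(E\cap U)\le C\sigma'(\phi(E\cap U))\le C\varepsilon .
\]
Hence $\sigma(E)\le(C+1)\varepsilon$ for every $\varepsilon>0$.
\end{proof}

Let $(F_n)_{n\ge m}$ be coherent faces. Give $F_n$ the probability $p_n$ determined by
\[
 p_n(\tau')/p_n(\tau)=\chi\bigl(c_n(\tau')-c_n(\tau)\bigr).
\]
These ratios are bounded, so the numbers $p_n(\tau)$, $\tau\in F_n$, are bounded away from $0$. The sequence $(F_n)$ is \emph{nondegenerate} if, for each $i$, there are infinitely many $n$ such that $F_n$ contains a digit with $\tau_i\ne0$, and infinitely many $n$ such that $F_n$ contains a digit with $\tau_i\ne r_n-1$. Equivalently, $P=\bigotimes p_n$ gives no mass to discarded sequences. Lemma~\ref{lem:extension} then extends $P$, from $\Sigma=\prod F_n$, to a measure $\sigma_{\Lambda,\chi,F}$, which we call a \emph{Bernoulli measure}.

We say that $\Lambda$ is \emph{separated} if the following holds for all large $m$. Whenever $\omega,\omega'$ are words on steps $m,\dots,n$ whose digits lie in coherent faces, and $\omega'_n-\omega_n\notin V$, we have $c(\omega')-c(\omega)\notin V$.

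\begin{prop}\label{prop:bernoulli}
Let $\sigma$ be Radon, $H$-ergodic and $(\Lambda,\chi)$-conformal. Assume that $\Lambda$ is separated and that, for almost every $x$, the digit $t_n(x)$ lies in a coherent face for all large $n$. Then $\sigma$ is a multiple of a translate of a Bernoulli measure $\sigma_{\Lambda,\chi,F}$.
\end{prop}

\begin{proof}
Let $\Gamma_m$ be the set of points of $\Omega_m$ whose digits all lie in coherent faces. After translating $\sigma$, we have $\sigma(\Gamma_m)>0$ for some $m$ so large that separation applies.

Let $x,x'\in\Gamma_m$ lie on the same $H$-orbit. If their faces differ at some step, let $n$ be the last such step. Each fibre has only one face, so $t_n(x')-t_n(x)\notin V$. By coherence, the later steps contribute an element of $\Lambda$ to the exponent in~\eqref{eq:orbit}. This exponent belongs to $H$, which contradicts separation.

The sequence of faces is thus constant along $H$-orbits in $\Gamma_m$. By ergodicity it is almost everywhere equal to a fixed sequence $(F_n)$, and $\Sigma=\prod F_n$ has positive measure. By \eqref{eq:orbit} and conformality, $\sigma|_\Sigma$ is proportional to $\bigotimes p_n$ on cylinders, hence on all Borel sets. In particular $(F_n)$ is nondegenerate. By ergodicity, $\sigma$ is carried by $\bigcup_{v\in\Lambda}T^v\Sigma$, and the uniqueness in Lemma~\ref{lem:extension} concludes the proof.
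\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

Among the partitions $\pi$ such that $\sigma$ is invariant under $T^{\one_I}$ for all $I\in\pi$, choose one with the most parts. Let $\Lambda$ be generated by these vectors $\one_I$, and let $\chi=1$. Faces are then whole fibres. We check the two assumptions of Proposition~\ref{prop:bernoulli}.

\smallskip
\emph{Coherence.} Let $n$ be large, and suppose that the fibre of $\tau=t_n(x)$ is not coherent. This fibre is a product over $I\in\pi$ of segments in the directions $\one_I$. So there are $I\in\pi$ and $\rho=\tau+k\one_I$ such that $\rho,\rho+\one_I\in A_n$ and
\[
 c_n(\rho+\one_I)-c_n(\rho)=h_n\one_I+\one_J,\qquad J:=\{i\in I:a_n(\rho_i)=1\},\qquad\emptyset\ne J\ne I .
\]
Choose the pair $\{\rho,\rho+\one_I\}$ as close to $\tau$ as possible. Then its member $\tau'$ farther from $\tau$ satisfies $c_n(\tau')-c_n(\tau)\in\pm\one_J+\Lambda$.

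Suppose that this happens infinitely often on a set of positive measure. We may assume that $I$, $J$ and the sign are fixed. Lemma~\ref{lem:exchange}(ii) gives $\one_J\in\St(\sigma)$, so $\sigma$ is conformal for $\Lambda+\ZZ\one_J$ and some $e^\ell$ with $\ell=0$ on $\Lambda$. For this larger group, the digits $\rho+\one_J$ and $\rho+\one_{I\setminus J}$ lie in the fibre of $\tau$. The values of $\ell$ on their differences with $\tau$ are $\ell(\one_J)$ and $-\ell(\one_J)$. Lemma~\ref{lem:exchange}(i) now forces $\ell(\one_J)=0$. Hence $\sigma$ is invariant under $T^{\one_J}$ and $T^{\one_{I\setminus J}}$, contrary to the choice of $\pi$.

\smallskip
\emph{Separation.} Let $\omega,\omega'$ be words on steps $m,\dots,n$ with $\omega'_n-\omega_n\notin V$. There are $i,i'$ in the same part of $\pi$ such that the form $\psi(v):=v_i-v_{i'}$, which vanishes on $V$, does not vanish on $\omega'_n-\omega_n$.

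In case (a), step $n$ contributes at least $h_n-2R$ to $|\psi(c(\omega')-c(\omega))|$. A step $k<n$ contributes at most $2c_k(r_k-1)\le h_{k+1}-h_k$. Therefore
\[
 |\psi(c(\omega')-c(\omega))|\ge h_m-2R,
\]
which is positive for large $m$.

In case (b), we only have to consider $d=2$ and $\Lambda=\Delta$. The coherent faces are $\{(0,2)\}$, $\{(2,0)\}$ and the set of constant digits. On them $\psi\circ c_k$ takes the three values $\pm b_k$ and $0$, where $b_k:=2h_k+1$. Since $b_{k+1}\ge3b_k$, we get $|\psi(c(\omega')-c(\omega))|\ge b_n-2\sum_{m\le k<n}b_k\ge b_m>0$.

\smallskip
\emph{Conclusion.} By Proposition~\ref{prop:bernoulli}, $\sigma$ is a multiple of a translate of $\sigma_{\Lambda,1,F}$. Each $F_n$ is a product of coherent segments $F_n^I$, and $p_n$ is uniform. By uniqueness, $\sigma_{\Lambda,1,F}$ is the product of the Bernoulli measures defined on the spaces $X^I$ by the sequences $(F_n^I)$. These factors are Radon because their product is. They are diagonal because $c_n$ is constant modulo $\ZZ\one_I$ on $F_n^I$, and translates of diagonal measures are diagonal.

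Finally, an ergodic totally dissipative measure is carried by one orbit. As $\ZZ^d$ acts freely, it is then invariant under no $T^{\one_I}$ with $I$ proper and nonempty, so $\pi$ is trivial. \qed

\begin{remark}\label{rem:compare}
In~\cite{JRR}, a diagonal measure must charge a single class of $j_n$ modulo $\Delta$ inside $C_n^d$ for all large $n$, where $C_n:=\{j_n<h_n/2\}$. For a Chacon transformation with $s_n\ge2h_n+1$, the sets $C_n$ increase to $X$, and the factors found above have this stronger property.

Indeed, fix a point $y$ in the carrier of such a factor, and take $n$ so large that $y\in C_n^d$ and $t_k(y)\in F_k$ for $k\ge n$. Let $x\in C_n^d$ be another point of the carrier. If $j_{k+1}(x)\equiv j_{k+1}(y)$ with $k\ge n$, then $\|c_k(t_k(x))-c_k(t_k(y))\|<h_k$. This forces $t_k(x)\equiv t_k(y)$, and coherence gives $j_k(x)\equiv j_k(y)$. Descending from a large $k$, we obtain $j_n(x)\equiv j_n(y)$. So Theorem~\ref{thm:main} contains \cite[Theorem~2.3]{JRR}.
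\end{remark}

\subsection{Proof of Theorem~\ref{thm:sharp}}

Here $h_{k+1}=5h_k+1$. With $b_k=2h_k+1$ as above,
\begin{equation}\label{eq:telescope}
 2\sum_{k=m}^{n-1}b_k=h_n-h_m+(n-m).
\end{equation}
Split all the steps into consecutive intervals $[m,n]$ with $n=m+h_m$. On such an interval, $S:=\sum_{k=m}^{n-1}b_k$ equals $h_n/2$. We admit two words on it, each with probability $1/2$:
\[
 \alpha=(0,0,2)\cdots(0,0,2)\,(0,2,0),\qquad\beta=(2,2,0)\cdots(2,2,0)\,(0,2,1).
\]
Then $c(\alpha)=(0,b_n,S)$ and $c(\beta)=c(\alpha)+S\one$. Discarded sequences have probability zero, so Lemma~\ref{lem:extension} provides a $T^{\times3}$-invariant measure $\sigma$.

Points of $\Sigma$ with eventually equal digits lie on the same $T^{\times3}$-orbit. Hence $\St(\sigma)=\Delta$, and $\sigma$ is ergodic by Kolmogorov's zero-one law. If $\sigma$ were a product of diagonal measures, it would therefore be diagonal. It is not: at the right ends $n$ of the intervals, the classes of $j_n$ modulo $\Delta$ are independent under $P$, and each takes two values with probability $1/2$.

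It remains to show that $\sigma$ is Radon. Fix $g$, and let $g+c(\omega')\equiv c(\omega)$ with $\omega$ admissible. Put $\psi_i(v):=v_i-v_1$.

Let $k$ be the last step, if any, with $\psi_2(\omega'_k)\ne\psi_2(\omega_k)$. Since $\psi_2(\omega_l)\in\{0,2\}$ for all $l$, the later steps contribute nothing to $\psi_2(c(\omega')-c(\omega))$. Step $k$ contributes at least $h_k$ in absolute value. A step $l<k$ contributes at most $2b_l$, and at most $b_l$ if it is not the right end of an interval. If $k\ge2$, one of $k-1$, $k-2$ is not a right end, so \eqref{eq:telescope} gives $|\psi_2(g)|\ge b_{k-2}-k$. Thus $k$ is bounded in terms of $g$.

Now let $[m,n]$ be the last interval on which $\omega'$ is neither $\alpha$ nor $\beta$, and suppose that $m$ exceeds this bound. On $[m,n]$, the first two coordinates of $\omega'$ agree before step $n$, and $\omega'_n=(0,2,u)$ for some $u$. This interval contributes $c_n(u)+\sum_{k=m}^{n-1}\delta_k$ to $\psi_3(c(\omega'))$, where $\delta_k\in\{0,\pm h_k,\pm(h_k+1),\pm b_k\}$. If $u=0$, the contribution is at most $S-h_m$, because the word is not $\alpha$. If $u\ge1$, it is at least $S+h_m$, because the word is not $\beta$. The contribution for $\omega$ is exactly $S$. The earlier intervals contribute at most $(h_m+m)/2$ for $\omega'$, and at most $h_{m-1}\le h_m/5$ for $\omega$. Hence $|\psi_3(g)|\ge 3h_m/10-m/2$, and $m$ is bounded in terms of $g$.

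So $\omega'$ is admissible outside a number of initial intervals depending only on $g$, and \eqref{eq:mass} is finite. \qed

\section{Arbitrary bounded spacers and products of powers}\label{sec:general}

\subsection{A parametrization of the ergodic measures}

Let $H$ be any subgroup of $\ZZ^d$. The choice $H=\ZZ(k_1,\dots,k_d)$ corresponds to $T^{k_1}\times\cdots\times T^{k_d}$. In this section, distances refer to the supremum norm.

Let $\LL$ be the family of subgroups $\Lambda\supset H$ whose real span is spanned by $H$ together with some integer vectors of norm at most $RB$. Only finitely many spans $V$ occur. Choose $\delta\in(0,1]$ such that, for each of them, every integer vector outside $V$ of norm less than $R$ is at distance at least $\delta$ from $V$. Put $Q:=1+4R/\delta$. This constant depends only on $d,H,R,B$.

\begin{definition}
A \emph{datum} is a triple $(\Lambda,\chi,F)$, where $\Lambda\in\LL$, $\chi$ is as in Section~\ref{sec:lemmas}, and $F=(F_n)_{n\ge m}$ is a nondegenerate sequence of coherent faces. It is \emph{irreducible} if, for every $\Lambda'\in\LL$ with $\Lambda'\subsetneq\Lambda$, there are infinitely many $n$ for which some $\tau,\tau'\in F_n$ satisfy
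\[
 \tau'-\tau\in\RR\Lambda'\qquad\text{and}\qquad c_n(\tau')-c_n(\tau)\notin\Lambda'.
\]
\end{definition}

\begin{theo}\label{thm:general}
Assume that $h_{n+1}\ge Qh_n$ for all large $n$. The ergodic $H$-invariant Radon measures on $X^d$ are exactly the positive multiples of the translates of the measures $\sigma_{\Lambda,\chi,F}$, where $(\Lambda,\chi,F)$ is an irreducible datum. The measure determines $\Lambda$, which is its stabilizer, as well as $\chi$ and all but finitely many $F_n$.
\end{theo}

If $h_{n+1}/h_n\to\infty$, the theorem applies to all $d$ and $H$ at once.

\begin{example}\label{ex:conformal}
Take $r_n=4$, inner spacers $0,1,2$, and $h_{n+1}\ge Qh_n$. Let $d=3$, $H=\Delta$, $\theta>1$, and
\[
 \Lambda=\{v\in\ZZ^3:v_1-2v_2+v_3=0\},\qquad\chi(v)=\theta^{v_2-v_1},\qquad F_n=\{(0,1,2),(1,2,3)\}.
\]
The set $F_n$ is the face of the fibre through $0$. Since $c_n(1,2,3)-c_n(0,1,2)=h_n\one+(0,1,2)$, and since $\one$ and $(0,1,2)$ generate $\Lambda$, this is an irreducible datum. We obtain an ergodic $T^{\times3}$-invariant Radon measure which is multiplied by $\theta$ under $\mathrm{Id}\times T\times T^2$. Its stabilizer shows that it is not a product of diagonal measures.
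\end{example}

\subsection{Proof of Theorem~\ref{thm:general}}

We begin with two observations on a group $\Lambda\in\LL$ with span $V$. First, if $\tau'-\tau\in V$ and $c_n(\tau')-c_n(\tau)\in v+\Lambda$, then $\Lambda+\ZZ v\in\LL$. Indeed, $c_n(\tau')-c_n(\tau)-h_n(\tau'-\tau)$ has norm at most $RB$.

Second, $\sum_{k<n}c_k(r_k-1)\le Rh_n/(Q-1)+O(1)=\delta h_n/4+O(1)$. So for all large $n$ and any two words on steps $m,\dots,n$,
\begin{equation}\label{eq:sep}
 \omega'_n-\omega_n\notin V\quad\Longrightarrow\quad\operatorname{dist}\bigl(c(\omega')-c(\omega),V\bigr)\ge\delta h_n/2 .
\end{equation}
In particular $\Lambda$ is separated.

\smallskip
\emph{Ergodic Radon measures are Bernoulli.} Given such a measure $\sigma$, let $\Lambda$ be maximal among the members of $\LL$ contained in $\St(\sigma)$. By the first observation, a vector $v_n\notin\Lambda$ arising in~\eqref{eq:split} cannot belong to $\St(\sigma)$. Lemma~\ref{lem:exchange} then shows that, for almost every $x$, the digit $t_n(x)$ lies in a coherent face for all large $n$. Proposition~\ref{prop:bernoulli} applies.

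\smallskip
From now on we fix a datum, and write $\sigma=\sigma_{\Lambda,\chi,F}$ and $P=\sigma|_\Sigma$. By coherence, two points of the carrier of $\sigma$ on the same $\ZZ^d$-orbit are on the same $\Lambda$-orbit. Hence $\St(\sigma)=\Lambda$. Distinct faces are disjoint, and almost every $x$ has $t_n(x)\in F_n$ for large $n$. This proves the last assertion of the theorem.

\smallskip
\emph{The measure $\sigma$ is Radon.} Extend $\ell$ linearly to $\RR^d$. Give each $\tau\in A_n$ the weight $\chi(c_n(\tau))/\sum_{\tau'\in F_n}\chi(c_n(\tau'))$, and each word the product of the weights of its digits. The sum in~\eqref{eq:mass} is $\chi(g)$ times the total weight of the words $\omega'$ occurring in it.

Call a digit \emph{weak} if it lies in the fibre of $F_n$ but not in $F_n$, and \emph{far} if it lies outside that fibre. The set $F_n$ has weight $1$. For some constants $c,C>0$, the weak digits have total weight $\eta_n\le Ce^{-ch_n}$, and $A_n$ has total weight at most $e^{Ch_n}$. Since $\prod(1+\eta_n)<\infty$, the words with no far digit after a given step have bounded total weight.

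Suppose that the last far digit of $\omega'$ is at step $n$, with $n$ large in terms of $g$. Modulo $V$, a later step contributes nothing to $c(\omega')-c(\omega)$ if its digit is in the face, and a vector of norm at most $RB$ if its digit is weak. By~\eqref{eq:sep}, $\omega'$ has at least $\kappa h_n$ weak digits after step $n$, where $\kappa>0$ is a constant. The total weight of such words is at most
\[
 e^{C'h_n}\sum_{k\ge\kappa h_n}\Bigl(\sum_{l>n}\eta_l\Bigr)^k
\]
for some constant $C'$. As $\sum_{l>n}\eta_l\to0$, this is at most $e^{-h_n}$ for large $n$. Summing over $n$, we see that \eqref{eq:mass} is finite.

\smallskip
\emph{Ergodicity implies irreducibility.} Suppose that the condition fails for some $\Lambda'\subsetneq\Lambda$, with span $V'$. Let $\Sigma'$ be a cylinder of $\Sigma$ fixing the digits before a large step $m'$. For $n\ge m'$, two digits of $F_n$ which are congruent modulo $V'$ have images under $c_n$ which are congruent modulo $\Lambda'$.

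Argue as in Proposition~\ref{prop:bernoulli}, using~\eqref{eq:sep} for $V'$: the classes of the digits modulo $V'$ are constant along $H$-orbits in $\Sigma'$. If $\sigma$ is ergodic, each $F_n$ with $n\ge m'$ therefore lies in one such class. Then any two points of $\Sigma'$ on the same $\ZZ^d$-orbit are on the same $\Lambda'$-orbit. So the $H$-invariant set $\bigcup_{\lambda\in\Lambda'}T^\lambda\Sigma'$ is disjoint from its image under $T^v$, for any $v\in\Lambda\setminus\Lambda'$. Both sets have positive measure, which contradicts ergodicity.

\smallskip
\emph{Irreducibility implies ergodicity.} Let $E$ be $H$-invariant. Let $\Lambda'$ be maximal among the members of $\LL$ which are contained in $\Lambda$ and preserve $E$ modulo $\sigma$. Suppose that $\Lambda'\ne\Lambda$. By irreducibility and~\eqref{eq:split}, there are fixed $\tau,\tau'$ with $\tau'-\tau\in\RR\Lambda'$, and a fixed $v\in\Lambda\setminus\Lambda'$, such that $\tau,\tau'\in F_n$ and $c_n(\tau')-c_n(\tau)\in v+\Lambda'$ for infinitely many $n$. For these $n$ and almost every $x\in\Sigma$ with $t_n(x)=\tau$, we have $x\in E$ if and only if $\phi_nx\in T^vE$.

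Approximate $E\cap\Sigma$ and $T^vE\cap\Sigma$, within $\varepsilon$ for $P$, by sets $U,U'$ depending on finitely many digits. Take $n$ as above and beyond these digits, and let $p>0$ be a lower bound for all the probabilities $p_n$. Then
\[
 p\,P(U\triangle U')\le P\bigl((U\triangle U')\cap\{t_n=\tau\}\bigr)\le\varepsilon+\varepsilon/p .
\]
Hence $E=T^vE$ almost everywhere on $\Sigma$. The same applies to each $T^\lambda E$, $\lambda\in\Lambda$, so $E=T^vE$ modulo $\sigma$. Since $\Lambda'+\ZZ v\in\LL$, this contradicts maximality.

Thus $E$ is $\Lambda$-invariant, and $E\cap\Sigma$ is a tail event modulo $P$. By the zero-one law, $E$ is null or conull. \qed

\section{Joinings and consequences}\label{sec:joinings}

\subsection{Radon minimal self-joinings}

Following~\cite{Dan}, a \emph{Radon self-joining of order $d$} is a $\td$-invariant Radon measure whose marginals have the same null sets as $\mu$. A \emph{graph measure} is a multiple of the image of $\mu$ under a map $x\mapsto(x,T^{k_2}x,\dots,T^{k_p}x)$, $p\ge1$. We say that $T$ has \emph{Radon minimal self-joinings of order $d$} if every ergodic Radon self-joining of order $d$ is a product of graph measures. (The definition in~\cite{Dan} also asks for a trivial centralizer. This follows from order~2, by considering the graph of a commuting map.)

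\begin{corollary}\label{cor:msj}
Under condition (a) of Theorem~\ref{thm:main}, $T$ has Radon minimal self-joinings of all orders. Every Chacon transformation has Radon minimal self-joinings of order~2.
\end{corollary}

\begin{proof}
We use the segments $F_n^I$ of Section~\ref{sec:proofmain}. If infinitely many of them have fewer than $r_n$ points, each coordinate in $I$ eventually avoids a prescribed digit at infinitely many steps. Its marginal is then carried by a $\mu$-null set. Otherwise $F_n^I$ is the set of constant digits for all large $n$, and $\sigma^I$ is a graph measure.
\end{proof}

\begin{theo}\label{thm:three}
There is a Chacon transformation, preserving an infinite measure, which does not have Radon minimal self-joinings of order~3.
\end{theo}

Danilenko \cite[Example~5.4]{Dan} obtained a nonergodic self-joining by averaging weird measures. Its components have singular marginals, because the nonconstant digits are invariants of the orbit. We use carries in base $4$ to hide such digits from the invariants, so that the ergodic components keep absolutely continuous marginals.

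\subsection{Construction of the example}

Let $d=3$, and let $\ee_1,\ee_2,\ee_3$ be the standard basis. We split the steps $n\ge1$ into consecutive \emph{blocks}, and the blocks into consecutive finite \emph{generations} $G_0,G_1,\dots$ Generation $G_0$ is a single block, of \emph{type}~1. Generation $G_{k+1}$ is the disjoint union of \emph{groups} $(b,l)$, where $b\in G_k$ and $l\in\{1,2,3\}$. The group $(b,l)$ consists of $M_{k+1}$ blocks of type $l$, which are called \emph{children} of $b$.

A block $b\in G_k$ consists of $L_k+2$ steps $n,\dots,n+L_k+1$, where $L_k\ge1$. We shall have
\[
 h_{n+1}=4h_n+2+e_b
\]
for some $e_b\ge0$. Encode the first two digits $t,u$ of a coordinate by $t+4u\in Z:=\{0,1,2,4,5,6,8,9,10\}$. A word on $b$ then takes the form $w=(z;\tau^1,\dots,\tau^{L_k})$ with $z\in Z^3$, and
\begin{equation}\label{eq:approx}
 \Bigl\|c(w)-h_nz-\sum_ih_{n+1+i}\tau^i\Bigr\|\le2e_b+6+L_k .
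\end{equation}

Let $l$ be the type of $b$. Let $z^l$ have entry $2$ at coordinate $l$, and entries $0$ and $8$ at the other two coordinates. The \emph{admissible} words on $b$ are the \emph{central} words, in which the three coordinates have the same digits, and
\[
 \alpha=\bigl(z^l;(0,1,2),\dots,(0,1,2)\bigr),\qquad\beta=\bigl(z^l+2\cdot\one;(0,1,2),\dots,(0,1,2)\bigr).
\]
The \emph{listed} words are the admissible ones and the reflections $\bar\alpha,\bar\beta$ of $\alpha,\beta$ under $t\mapsto2-t$. Put $u_b:=c(\alpha)$ and $v_b:=e_b\ee_l$. A direct computation, using $c_n(t)+c_n(2-t)=2h_n+1-\mathbf 1_{\{t=1\}}$ for the reflections, gives
\[
 c(w)\equiv y\,u_b+\epsilon\,v_b-\rho,
\]
where $y,\epsilon,\rho$ are read from the following table:
\[
\begin{array}{c|ccccc}
 w&\text{central}&\alpha&\beta&\bar\alpha&\bar\beta\\\hline
 y&0&1&1&-1&-1\\
 \epsilon&0&0&1&0&-1\\
 \rho&0&0&0&L_k\ee_2&L_k\ee_2+\ee_l
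\end{array}
\]
We shall use this observation:
\begin{itemize}
\item[($*$)] If $\kappa\in\ZZ$, $z\equiv\kappa z^l$ and $\tau^i\equiv\kappa(0,1,2)$ for all $i$, then $w$ is listed and $y=\kappa$.
\end{itemize}
Indeed, $|\kappa|\le1$ because $\|\tau^1\|\le2$. The case $\kappa=0$ is clear. For $\kappa=1$, the vector $z^l+m\one$ belongs to $Z^3$ only when $m\in\{0,2\}$. The case $\kappa=-1$ follows by reflection.

We set $e_b=0$ for the block of $G_0$. For every block in the group $(b,l)$ we take the parameter $e$ to be $E_b+u_b(l)$, where $E_b$ is a large integer and $u_b(l)$ is the $l$-th entry of $u_b$. The blocks of this group thus share the same vector $v_{b,l}=(E_b+u_b(l))\ee_l$, and
\begin{equation}\label{eq:cancel}
 v_{b,1}+v_{b,2}+v_{b,3}\equiv u_b .
\end{equation}

Consider a word $\omega$ on $G_0,\dots,G_K$ made of listed words. Let $N_{b,l}$ be the sum of the values of $\epsilon$ over the group $(b,l)$. Define the \emph{record} of $b$ by $I_b:=(y_b+N_{b,l})_{l=1,2,3}$ if $b\notin G_K$, and by $I_b:=y_b$ if $b\in G_K$. By~\eqref{eq:cancel},
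\begin{equation}\label{eq:record}
 c(\omega)\equiv\sum_{b\notin G_K}\sum_lI_{b,l}\,v_{b,l}+\sum_{b\in G_K}I_b\,u_b-\sum_b\rho_b .
\end{equation}

On a block of $G_k$, give weight $1$ to each central word, weight $\eta_k$ to $\alpha$ and weight $\eta_k\theta_k$ to $\beta$. Here $\eta_0=\theta_0=1$ and $\theta_{k+1}:=\eta_k^{1/3}$. Normalizing and taking the product over all blocks, we get a probability $P$ on a set $\Sigma\subset\Omega_1$. It gives no mass to discarded sequences. The weight of an admissible word on $G_0,\dots,G_K$ is
\begin{equation}\label{eq:weight}
 \prod_{k<K}\prod_{b\in G_k}\theta_{k+1}^{I_{b,1}+I_{b,2}+I_{b,3}}\prod_{b\in G_K}\eta_K^{I_b},
\end{equation}
which depends only on its records.

For $k\ge1$, consider under $P$ the random vectors $Y^k=(y_b)_{b\in G_k}$ and $N^k=(N_{b,l})_{b\in G_{k-1},\,l\le3}$. Both depend only on the digits in $G_k$. Let $\xi^k$ be the sequence of digits in $G_k$ of one given coordinate. We write $\mathcal U$ for the uniform law on sequences of digits, and put $\delta_k:=10^{-k-1}$.

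\begin{lemma}\label{lem:hide}
Given $L_k$, $\theta_k$ and $|G_{k-1}|$, we can choose $M_k$ and $\eta_k>0$ so that:
\begin{itemize}
\item[(i)] $\dtv\bigl(\Law(N^k+a,Y^k),\Law(N^k,Y^k)\bigr)\le\delta_k$ for every vector $a$ with entries in $\{0,1\}$;
\item[(ii)] $\dtv\bigl(\Law(\xi^k,N^k),\,\mathcal U\otimes\Law(N^k)\bigr)\le\delta_k$ for each of the three coordinates.
\end{itemize}
\end{lemma}

\begin{proof}
The groups are independent and their number is fixed, so it is enough to make both distances arbitrarily small for one group. Put $q=3^{L_k+2}$, $M=M_k$ and $\eta_k=\lambda/M$. As $M\to\infty$, the number $S$ of noncentral words in the group converges in law to a Poisson variable of mean $\lambda(1+\theta_k)/q$.

Given $Y^k$, the number $N$ of words $\beta$ is binomial with parameters $S$ and $\theta_k/(1+\theta_k)$. The distance between this law and its shift by $1$ tends to $0$ as $S\to\infty$. So (i) holds if we fix $\lambda$ large and then take $M$ large.

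Given $S$ and $N$, the digits of one coordinate in the group are obtained from $M$ independent uniform letters, in an alphabet of size $q$, by overwriting $S$ distinct random positions with prescribed letters. Overwriting one uniformly chosen position gives a density of variance $(q-1)/M$ with respect to $\mathcal U$. It thus moves $\mathcal U$ by at most $\sqrt{q/M}$. Moreover, $S$ independent positions are distinct with probability at least $1-S^2/M$. The conditional law is therefore within $S\sqrt{q/M}+S^2/M$ of $\mathcal U$. Since $S$ is tight, (ii) holds for large $M$.
\end{proof}

We now fix the parameters. Put $L_0=1$, and for $k=0,1,2,\dots$ choose, in this order:
\begin{enumerate}
\item the integer $L_{k+1}$;
\item $M_{k+1}$ and $\eta_{k+1}$, by Lemma~\ref{lem:hide};
\item for each block $b$ of $G_k$ in turn, the heights $h_n,h_{n+2},\dots,h_{n+L_k+1}$, and then $E_b$.
\end{enumerate}
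Each integer in (1) and (3) is taken sufficiently large in terms of $k$ and of all the previous choices; the proof of the next lemma shows how large. In particular we require $h_{n+1}\ge4h_n$ for all $n$. The heights then define a Chacon transformation, and $\mu$ is infinite.

\begin{lemma}\label{lem:rigid}
Let $\omega,\omega'$ be words on $G_0,\dots,G_K$, with $\omega$ admissible. Let $0\le k\le K$, and assume that $\|c(\omega')-c(\omega)\|\le k+1$. Then, in the generations $\ge k$, $\omega'$ is made of listed words and has the same records as $\omega$. In the generations $>k$, it is admissible.
\end{lemma}

\begin{proof}
We go through the blocks backwards, and mark with a prime the quantities attached to $\omega'$. On reaching a block $b\in G_q$, $q\ge k$, we assume that $\omega'$ is listed with the same records as $\omega$ on all later blocks, and that it is admissible in the generations $\ge q+2$. Write $O(1)$ for a bound depending only on the choices made before the first height $h_n$ of $b$.

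Consider the contributions to $c(\omega')-c(\omega)$ modulo $\Delta$. For each later block $b'$, the multiple of $u_{b'}$ cancels against the $v$-terms of the children of $b'$, by~\eqref{eq:cancel} and the equality of the records. The following contributions are $O(1)$: the earlier blocks, the $v$-terms of their children, and the $\rho$-terms of $G_q$ and $G_{q+1}$. Put $\nu_l:=N'_{b,l}-N_{b,l}$, or $\nu_l:=0$ if $q=K$. Then $|\nu_l|\le2M_{q+1}$, and
\[
 \Bigl\|\sum_l\nu_lv_{b,l}+c(\omega'_b)-y_bu_b\Bigr\|=O(1).
\]
Up to terms bounded before $E_b$ was chosen, the vector on the left is $E_b(\nu_1,\nu_2,\nu_3)$. Hence the $\nu_l$ have a common value $\nu$. Put $\kappa:=y_b-\nu$, write $\omega'_b=(z;\tau^1,\dots,\tau^{L_q})$, and let $l$ be the type of $b$. By \eqref{eq:cancel} and~\eqref{eq:approx},
\[
 \Bigl\|h_n(z-\kappa z^l)+\sum_ih_{n+1+i}\bigl(\tau^i-\kappa(0,1,2)\bigr)\Bigr\|=O(1).
\]
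The coefficients of the heights are integer vectors of size $O(1)$, and each of these heights is large in terms of the preceding choices. Starting from the largest height, we find that all the coefficients belong to $\Delta$. By ($*$), $\omega'_b$ is listed and $y'_b=y_b-\nu$. This means that $I'_b=I_b$.

Once all the blocks of $G_q$ have been treated, with $q<K$, the same cancellation shows that
\[
 c(\omega')-c(\omega)\equiv-\sum_{b\in G_{q+1}}\rho'_b+\zeta .
\]
Here $\zeta$ collects the generations before $G_q$, and the $v$-terms and $\rho$-terms of $G_q$. It is bounded in terms of the choices made before $L_{q+1}$. In each nonzero $\rho'_b$, the second entry exceeds the first by at least $L_{q+1}-1$. As $L_{q+1}$ is large, all these vectors vanish. So $\omega'$ is admissible in $G_{q+1}$, and the induction continues.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:three}}

\emph{An invariant Radon measure.} By Lemma~\ref{lem:rigid} with $k=0$, two admissible words with $c(\omega')\equiv c(\omega)$ have the same records. By~\eqref{eq:weight} they have the same probability. So Lemma~\ref{lem:extension}, with the generations as intervals, extends $P$ to a $T^{\times3}$-invariant measure $\sigma$.

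Fix $g$ and $k\ge\|g\|$, and let $g+c(\omega')\equiv c(\omega)$ as in~\eqref{eq:mass}, for words on $G_0,\dots,G_K$ with $K>k$. In the generations $>k$, the word $\omega'$ is admissible and has the same records as $\omega$. By~\eqref{eq:weight}, $P[\omega]$ is at most a constant, depending only on $k$, times the $P$-probability of reading $\omega'$ on $G_{k+1},\dots,G_K$. Summing over $\omega'$, we find that \eqref{eq:mass} is finite. Thus $\sigma$ is Radon.

\smallskip
\emph{Its ergodic components.} The probability $P$ is invariant under the orbit relation of $T^{\times3}$ restricted to $\Sigma$. Let $\mathcal I$ be the $\sigma$-algebra of invariant sets of this relation, and let $(P_\gamma)$ be the conditional measures of $P$ given $\mathcal I$. Almost every $P_\gamma$ is invariant and ergodic, and extends to an ergodic $T^{\times3}$-invariant measure $\sigma_\gamma$. Since $\sigma$ is the average of the $\sigma_\gamma$, almost all of them are Radon.

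Almost no $\sigma_\gamma$ is a product of graph measures. Indeed, if $I$ is proper and nonempty, then $\|\one_I\|=1$. Lemma~\ref{lem:rigid} with $k=0$ and \eqref{eq:record} show that $T^{\one_I}$ maps the carrier of $\sigma$ to a disjoint set. So $\sigma_\gamma$ is not a product of invariant measures over a nontrivial partition. Next, Lemma~\ref{lem:hide}(i) gives $P(N^k=0)\le\delta_k$, so almost every point has infinitely many nonconstant digits. Hence $\sigma_\gamma$ is not a graph measure either.

\smallskip
\emph{Their marginals.} Fix a coordinate, and put $\xi^{<K}:=(\xi^1,\dots,\xi^{K-1})$. Let $\hat Y^k$ be the vector whose entry $(b,l)$ is $y_b$, for $b\in G_k$. The records of the word read on $G_0,\dots,G_K$ are
\[
 D_K=(N^1+\hat Y^0,\ \dots,\ N^K+\hat Y^{K-1},\ Y^K).
\]
We modify $(\xi^{<K},D_K)$ one generation at a time, conditioning each time on the earlier generations. By Lemma~\ref{lem:hide}(i), replacing $(N^K+\hat Y^{K-1},Y^K)$ by an independent copy of $(N^K,Y^K)$ changes the law by at most $\delta_K$. After this, $G_{K-1}$ enters only through the pair $(\xi^{K-1},N^{K-1}+\hat Y^{K-2})$. By (ii) and (i), replacing this pair by an independent sample of $\mathcal U\otimes\Law(N^{K-1})$ changes the law by at most $2\delta_{K-1}$. We continue down to $G_1$. The final law is the product of $\mathcal U$ with some law for the records. Comparing second marginals, we obtain
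\begin{equation}\label{eq:tv}
 \dtv\bigl(\Law(\xi^{<K},D_K),\,\mathcal U\otimes\Law(D_K)\bigr)\le4\sum_{k\ge1}\delta_k<\frac13 .
\end{equation}

By~\eqref{eq:record}, two points of $\Sigma$ with the same $D_K$ and the same digits after $G_K$ lie on the same orbit. So $\mathcal I$ is contained in the $\sigma$-algebra generated by $D_K$ and these later digits, and the later digits are independent of $(\xi^{<K},D_K)$. By convexity, the average over $\gamma$ of the distance between $\mathcal U$ and the $P_\gamma$-law of $\xi^{<K}$ is at most the left side of~\eqref{eq:tv}. By monotone convergence, the bound $4\sum\delta_k$ also holds for the whole sequence $\xi=(\xi^k)_{k\ge1}$. Adding over the three coordinates, we find a set of $\gamma$ of positive measure such that, for each coordinate, the $P_\gamma$-law of $\xi$ is at distance less than $1$ from $\mathcal U$.

Take such a $\gamma$, and suppose that a marginal of $\sigma_\gamma$ charges a $\mu$-null set. We may assume that this set is $T$-invariant, and by ergodicity it then carries the marginal. On the base of tower~1 it is a tail event of the digits, of $\mathcal U$-probability $0$ and $P_\gamma$-probability $1$. This contradicts the choice of $\gamma$. So the marginals of $\sigma_\gamma$ are absolutely continuous. As they are $T$-invariant and $\mu$ is ergodic, they have the same null sets as $\mu$.

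We have found an ergodic Radon self-joining of order~3 which is not a product of graph measures. \qed

\end{document}
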